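\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{An Optimal Randomized Distributionally Robust Auction for Two Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller faces two bidders whose valuations may be arbitrarily correlated. She knows their common mean and an upper bound. For every value of the mean, we construct a mechanism that maximizes worst-case expected revenue among \emph{all} dominant-strategy incentive compatible, ex post individually rational mechanisms, randomized ones included, and we construct a worst-case distribution. Earlier solutions of this problem required the mechanism to be deterministic or to serve only the highest bidder.

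The optimal auction collects the positive part of a linear function of the sum of the bids. When the higher bid is large, the lower bidder wins with a positive probability that is constant over a range of his bids. This feature is necessary: all optimal mechanisms agree on a region where it occurs, so no second-price auction with a random reserve is optimal at any mean. The parameters of the auction solve a delay differential equation.
\end{abstract}

\section{Introduction}
The optimal auction of \cite{myerson} is built from a complete description of the distribution of values. A seller may have much less: an estimate of the mean value, a cap on values, and no idea how the values are correlated. If she judges a mechanism by its worst expected revenue over the distributions that fit this information, which mechanism should she use?

With one buyer the answer is a random posted price \citep{carrasco}. With several buyers and dominant-strategy implementation, exact answers have been obtained inside subclasses. \cite{suzdaltsev} shows that a linear score auction is the best deterministic mechanism, and lists the randomized problem first among the questions he leaves open. \cite{kocyigit} find the best mechanism that serves only a highest bidder. \cite{che} shows that a second-price auction with a random reserve is the best ``competitive'' mechanism. To our knowledge, the unrestricted optimum has not been identified even for two symmetric bidders.

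We solve the problem for two bidders with a common mean, whatever that mean is. The solution is a \emph{linear revenue auction}: at bids $(v_1,v_2)$ the seller collects $\lambda(v_1+v_2-k)^+$ in expectation over her lottery. The design problem lies in dividing this bill between the bidders. Above a cutoff for the higher bid, the optimal division \emph{pools} the lower bidder. Over a range of his bids he wins with the same positive probability, and his rival gets the object otherwise.

To see why the lower bidder is served, let values lie in $[0,1]$ and suppose the higher bidder paid the whole bill. Incentive compatibility would force a bid of $1$ to win against a bid of $w\ge k/2$ with probability
\[\lambda\,(2-\ln w-k/w).\]
This expression peaks at $w=k$. The constraint that it be at most one would thus bind at a single bid and be slack at all others. Moving part of the bill to a lower bidder with a bid near $k$ relieves the binding constraint. It also raises the winning probability that this bidder must be given when he outbids a strong rival, but there the constraint has room. The limit to such moves is that the two bidders cannot both receive the object.

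The proof constructs a saddle point. An accounting identity reduces the two-dimensional supply constraint to conditions on the top edge and the diagonal of the value space. Making them bind gives a delay differential equation with a free boundary. Nature's reply is a reweighted product of equal-revenue measures, cut off along a decreasing curve. We do not solve the problem for unequal means or for three or more bidders.

\subsection{Relation to literature}
The closest papers are \cite{suzdaltsev}, \cite{kocyigit} and \cite{che}, described above. They allow any number of bidders, and the first and third allow unequal means, but each restricts the mechanism. \cite{brooksdu} study known means with Bayesian mechanisms when Nature also chooses the information structure and values need not be private.

Other papers give the seller different information. For two i.i.d.\ bidders with a known mean, a second-price auction with a random reserve is optimal \citep{btc,zhang22}. The same format is optimal under arbitrary correlation if the expected \emph{highest} value is known \citep{bctyz}. With a known marginal distribution and regularity conditions, \cite{heli} prove its optimality among mechanisms that serve only a highest bidder, and \cite{zhang21} among all dominant-strategy mechanisms for two bidders. On part of its support, our worst-case density has the same form as Zhang's.

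\cite{abb} introduce pooling auctions and show that serving lower bidders can be necessary for robustness. They have i.i.d.\ or positively dependent values, a known support, and a regret or ratio objective. We take the term from them. In their auctions the pooled bidders pay the known lower bound of the support. Here that bound is zero, and the pooling prices are random and endogenous.

Two of our tools are adapted from earlier work. The upper bound in Lemma \ref{dual} is the weak duality for correlated auctions that appears, in another form, in \cite{pp}. Measuring a bidder's payments against the equal-revenue measure follows the work of \cite{cgl} on digital goods, where there is no supply constraint.

\subsection{Organization of the paper}
Section \ref{model} states the problem and the main theorem. Section \ref{prep} gives two preliminary lemmas, and Section \ref{proof} proves the theorem. Section \ref{param} discusses the value of the problem, Section \ref{set} the set of optimal mechanisms, and Section \ref{ext} extensions. Section \ref{concl} concludes. The analysis of the differential equations is in the Appendix.

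\section{Model}\label{model}
\textbf{Notation.} We write $y^+=\max\{y,0\}$, and $\nu$ for the equal-revenue measure $d\nu(y)=dy/y^2$. At a profile $v$, the low bid is $w=\min\{v_1,v_2\}$ and the high bid is $z=\max\{v_1,v_2\}$. Subscripts $L$ and $H$ refer to the corresponding bidders. At a tie, bidder 1 is called high.

There are two risk-neutral bidders with private values and one object, which is worthless to the seller. We normalize the upper bound on values to one. For $m\in(0,1)$, let $\Delta(m)$ be the set of Borel distributions on $[0,1]^2$ under which both coordinates have mean $m$.

A mechanism $M$ consists of measurable winning probabilities $x_i(v)\ge0$, with $x_1+x_2\le1$, and expected transfers $t_i(v)$. Let $\mathcal M$ be the set of mechanisms satisfying
\[v_ix_i(v)-t_i(v)\ \ge\ \max\{0,\ v_ix_i(v_i',v_j)-t_i(v_i',v_j)\}\qquad\text{for all }i,\ v,\ v_i'.\]
With $R(M,F)=\int(t_1+t_2)\,dF$, the seller's problem is
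\begin{equation}\label{problem}
R^*(m):=\sup_{M\in\mathcal M}\ \inf_{F\in\Delta(m)}R(M,F).
\end{equation}

\begin{definition}
A \emph{linear revenue auction} with parameters $\lambda,k>0$ is a mechanism in $\mathcal M$ such that $t_1(v)+t_2(v)=\lambda(v_1+v_2-k)^+$ for all $v$.
\end{definition}

\begin{definition}
A linear revenue auction is \emph{pooling} if there are cutoffs $p<b<1$ with the following property. Whenever $p\le w\le b\le z<1$, the object is sold with probability one, and the low bidder's winning probability is positive and depends only on $z$.
\end{definition}

\begin{theorem}\label{main}
For every $m\in(0,1)$ there are a pooling linear revenue auction $M^*$, with parameters $\lambda$ and $k$, and a distribution $F^*\in\Delta(m)$ such that
\[R(M,F^*)\ \le\ \lambda(2m-k)\ \le\ R(M^*,F)\qquad\text{for all }M\in\mathcal M,\ F\in\Delta(m).\]
In particular, $M^*$ solves \eqref{problem}. The auction is given by \eqref{bill} and \eqref{tau}, with parameters determined by \eqref{delay1}--\eqref{boundary}.
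\end{theorem}

We use the usual characterization of incentive compatibility \citep{myerson}.

\begin{lemma}\label{envelope}
\begin{enumerate}
\item If $M\in\mathcal M$, then $x_i$ is nondecreasing in $v_i$, and $t_i$ is at most the \emph{envelope transfer} $v_ix_i(v)-\int_0^{v_i}x_i(y,v_j)\,dy$. Any such allocation rule with envelope transfers belongs to $\mathcal M$.
\item Suppose $t_i\ge0$ is nondecreasing in $v_i$ and vanishes for $v_i$ near zero. Then it is the envelope transfer of the nondecreasing rule
\begin{equation}\label{alloc}
x_i(v)=\frac{t_i(v)}{v_i}+\int_0^{v_i}t_i(y,v_j)\,d\nu(y),\qquad x_i(0,v_j)=0.
\end{equation}
\end{enumerate}
\end{lemma}

\section{Preparations for the proof: duality}\label{prep}
The first lemma bounds the revenue of every mechanism. Fix the rival's bid $y$. For $u\in(0,1)$, the set $Q_u=\{v_i:x_i(v_i,y)>u\}$ is empty or has the form $[s,1]$ or $(s,1]$. We call such an interval an \emph{offer} at price $s$. Writing $s_u$ for the price of $Q_u$, bidder $i$'s allocation is $\int_0^1\mathbf 1_{Q_u}\,du$ and his envelope transfer is $\int_0^1s_u\mathbf 1_{Q_u}\,du$.

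\begin{lemma}\label{dual}
Let $F$ and $G$ be symmetric finite measures on $[0,1]^2$, written as $F=F_y(dv_1)\,\eta(dy)$ and $G=G_y(dv_1)\,\eta(dy)$ with $y=v_2$. Suppose that
\begin{equation}\label{offer}
s\,F_y(Q)\le G_y(Q)\qquad\text{for $\eta$-a.e.\ $y$ and every offer $Q$, where $s$ is its price.}
\end{equation}
Then $\int(t_1+t_2)\,dF\le G([0,1]^2)$ for every $M\in\mathcal M$. Equality holds if and only if:
\begin{enumerate}
\item[(i)] transfers equal envelope transfers $F$-a.e.;
\item[(ii)] for $\eta$-a.e.\ $y$, almost all offers made to either bidder are \emph{tight}, that is, satisfy \eqref{offer} with equality;
\item[(iii)] $x_1+x_2=1$ holds $G$-a.e.
\end{enumerate}
\end{lemma}
\begin{proof}
Integrating \eqref{offer} over $u$ and $y$ shows that bidder $i$'s envelope transfer has $F$-integral at most $\int x_i\,dG$. Add over $i$ and use $x_1+x_2\le1$. Conditions (i)--(iii) say that none of these inequalities is strict.
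\end{proof}

The second lemma computes the winning probabilities implied by a division of the bill. Given $\lambda,k\in(0,1)$ and a function $\tau$ on $\{0\le w\le z\le1\}$, set
\begin{equation}\label{bill}
t_L=\lambda\,\tau(w,z),\qquad t_H=\lambda\,(w+z-k)^+-\lambda\,\tau(w,z),
\end{equation}
and define allocations by \eqref{alloc}. Put $h=1/\lambda$ and
\[E(y)=2-h-\ln y-\frac ky,\qquad I_\tau(y)=\int_0^y\tau(w,y)\,d\nu(w),\qquad O_\tau(y)=\int_y^1\tau(y,z)\,d\nu(z).\]
Since $E'(y)=(k-y)/y^2$, the function $E$ increases up to $k$ and decreases afterwards.

\begin{lemma}\label{account}
Suppose $\tau\ge0$ is continuous, nondecreasing in $w$, and zero when $w\le k/2$ or $z=1$. Suppose also that $z-\tau(w,z)$ is nondecreasing in $z$ and that $2\tau(y,y)\le(2y-k)^+$. Then the transfers \eqref{bill} satisfy the assumptions of Lemma \ref{envelope}, part 2. For $w\ge k/2$,
\begin{align}
x_H(w,1)&=1+\lambda\,[E(w)+I_\tau(w)-O_\tau(w)],\label{edge}\\
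x_L(w,z)+x_H(w,z)&\le x_H(w,1)+\lambda\,[I_\tau(z)+O_\tau(z)+\ln z].\label{diag}
\end{align}
Equality holds in \eqref{diag} if $\tau(\cdot,u)$ is constant on $[w,z]$ for every $u\ge z$.
\end{lemma}
\begin{proof}
The assumptions make a bidder's transfer nondecreasing below the rival's bid, across it, and above it. The transfer is zero for bids below $k/2$. Formula \eqref{alloc} gives
\begin{align*}
h\,x_H(w,z)&=2-\frac kw+\ln\frac zw-\frac{\tau(w,z)}z-\int_w^z\tau(w,u)\,d\nu(u)+I_\tau(w),\\
h\,x_L(w,z)&=\frac{\tau(w,z)}z+\int_0^z\tau(\min\{y,w\},z)\,d\nu(y).
\end{align*}
Setting $z=1$ yields \eqref{edge}. It also follows that
\[h\,[x_L(w,z)+x_H(w,z)-x_H(w,1)]=\int_0^z\tau(\min\{y,w\},z)\,d\nu(y)+\int_z^1\tau(w,u)\,d\nu(u)+\ln z.\]
The right side is nondecreasing in $w$. Replacing $w$ by $z$ gives \eqref{diag} and the case of equality.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}
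In Steps 1--4 we fix $\lambda\in(0,1)$ and build a saddle point for some mean $m(\lambda)$. Step 5 shows that every mean arises.

\medskip
\textbf{Step 1. The pooling schedule.} For $a\in[e^{-h},e^{1-h})$, put
\[k=a\,(2-h-\ln a).\]
Then $E(a)=0$, $a<k\le2a$ and $k<1$, and $k$ is strictly increasing in $a$. Consider continuous functions $r$ and $\rho$ on an interval $[s_0,1]$ that solve
\begin{align}
r'(s)&=\rho(r(s))\left(\frac1{\rho(s)}-\frac1{r(s)}\right),& r(1)&=1,\label{delay1}\\
E(\rho(s))&=\int_s^1\left(\frac1u-\frac1{r(u)}\right)du,& \rho(1)&=a.\label{delay2}
\end{align}
Call a solution \emph{regular} if $s\le r(s)\le1$ and $a\le\rho(s)<k<s_0$ throughout. For a regular solution $\rho$ is nonincreasing, so $0<r'<1$. Hence $r(s)>s$ for $s<1$, and $\rho$ is strictly decreasing.

The equations describe the following arrangement. When the high bid passes $s$, the bill grows by $\lambda\,ds$. This increment is first collected from the low bidder, by selling him probability at the unit price $\rho(s)$, provided that his bid is at least $\rho(s)$. It passes to the high bidder when the high bid reaches $r(s)$. Equation \eqref{delay1} keeps the total probability of sale constant. Equation \eqref{delay2} makes a bid of $1$ win with probability exactly one against a bid of $\rho(s)$.

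Let $b=r(s_0)$ and $p=\rho(s_0)$. Let $\sigma=r^{-1}$ on $[b,1]$, with $\sigma=s_0$ below $b$. Let $\beta=\rho^{-1}$ on $[a,p]$, with $\beta=1$ below $a$ and $\beta=s_0$ above $p$. For $z\in[b,1]$ define
\[T(z)=z-\sigma(z),\qquad D(z)=\int_{\sigma(z)}^z\frac{ds}{\rho(s)},\qquad P(z)=\rho(\sigma(z)),\]
\[f(z)=z\,(h-2D(z))-2\sigma(z)+k,\qquad S(z)=\int_a^1E\,d\nu+\int_z^1\frac{f(u)}{u^3}\,du.\]
A pooled low bidder will win with probability $\lambda D(z)$ and pay $\lambda T(z)$. The two free parameters $a$ and $s_0$ are fixed by
\begin{equation}\label{boundary}
f(b)=0,\qquad S(b)=0.
\end{equation}

The arrangement just described corresponds to
\[\tau^0(w,z)=\big(z-\max\{\beta(w),\sigma(z)\}\big)^+=\int_{s_0}^1\mathbf 1\{s\le z\le r(s),\ \rho(s)\le w\}\,ds.\]
Let $N=E+I_{\tau^0}-O_{\tau^0}$ be the bracket in \eqref{edge}. It is continuous on $[a,1]$.

\begin{lemma}\label{N}
For a regular solution:
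\begin{enumerate}
\item $N=0$ on $[a,p]$, and $N=E-E(p)$ on $[p,s_0]$.
\item $N'>0$ on $(s_0,b)$.
\item On $[b,1]$, $I_{\tau^0}(y)+O_{\tau^0}(y)+\ln y=0$, $N(y)=-f(y)/y$, and $N'<0$.
\item $\int_a^bN\,d\nu=S(b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Drop the subscript $\tau^0$. For $y\in[a,s_0]$ we have $I(y)=0$, and \eqref{delay2} gives
\[O(y)=\int_{\beta(y)}^1\left(\frac1s-\frac1{r(s)}\right)ds=E(\min\{y,p\}).\]
This proves part 1.

For $y\in(s_0,b)$ we have $I(y)=\int_{s_0}^y(1/\rho(s)-1/y)\,ds$ and $O'(y)=-(y-s_0)/y^2$. Hence
\[y^2N'(y)=\frac{y^2}{\rho(y)}-(2s_0-k)\ \ge\ \frac{y^2}k-(2s_0-k)\ \ge\ 2(y-s_0)>0.\]

For $y\ge b$ we have $I=D-T/y$ and $O=\int_y^1T\,d\nu$. Equation \eqref{delay1} says that $yD'=-\sigma'$. Thus $(I+O)'=D'-T'/y=-1/y$, and $I+O$ vanishes at $1$. It follows that $N=E+2I+\ln y=-f/y$ and that $y^2N'=k-2\sigma<0$.

Finally, $\int_a^1I\,d\nu=\int_a^1O\,d\nu$ by Fubini's theorem. So $\int_a^1N\,d\nu=\int_a^1E\,d\nu$, and part 4 follows from part 3.
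\end{proof}

\begin{proposition}\label{exist}
For every $\lambda\in(0,1)$ there are $a\in[e^{-h},e^{1-h})$ and a regular solution of \eqref{delay1}--\eqref{delay2} that satisfies \eqref{boundary}. It has $a<p<k<s_0<b<1$.
\end{proposition}
\begin{proof}
See the Appendix.
\end{proof}

Fix this solution. By Lemma \ref{N}, $N(b)=0$ and $\int_a^bN\,d\nu=0$.

\medskip
\textbf{Step 2. The auction.} The schedule $\tau^0$ is not yet feasible, because $N>0$ near $k$. We add a term that cancels $N$ on $[p,b]$. Let $\psi$ equal $0$ below $p$, $N/N(k)$ on $[p,k]$, and $1$ above $k$. It is continuous and nondecreasing. For $y\in[k,b]$ put
\[\Psi(y)=\int_p^y\psi\,d\nu,\qquad\Phi(y)=\frac1{\Psi(y)}\int_a^yN\,d\nu,\qquad\varphi(y)=-y^2\Phi'(y),\]
and let $\varphi=0$ outside $[k,b]$. The auction $M_\lambda$ is given by \eqref{bill} with
\begin{equation}\label{tau}
\tau(w,z)=\tau^0(w,z)+\psi(w)\,\varphi(z).
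\end{equation}

We have $\Phi(k)=N(k)$ and $\Phi(b)=0$. Differentiating $\Psi\Phi=\int_a^yN\,d\nu$ twice gives
\begin{equation}\label{phi}
\Psi\varphi=\Phi-N,\qquad\Psi\varphi'+\frac{2\varphi}{y^2}=-N'\quad(y\ne s_0).
\end{equation}
In particular $\varphi(k)=\varphi(b)=0$, so $\varphi$ is continuous.

\begin{lemma}\label{philemma}
On $[k,b]$ we have $0\le2\varphi(y)\le\min\{y,s_0\}-k$. Moreover, $\varphi'\le1$ on $(k,s_0)$ and $\varphi'\le0$ on $(s_0,b)$.
\end{lemma}
\begin{proof}
By \eqref{phi}, $(\Psi^2\varphi)'=-\Psi N'$. So $\Psi^2\varphi$ increases on $[k,s_0]$ and decreases on $[s_0,b]$. It vanishes at both ends, hence $\varphi\ge0$. Then \eqref{phi} gives $\varphi'\le0$ on $(s_0,b)$.

On $(k,s_0)$, let $u=y-k-2\varphi$. By \eqref{phi}, $\varphi'=u/(y^2\Psi)$. Thus $u'=1-2u/(y^2\Psi)$ and $u(k)=0$, which imply $u\ge0$. Since $u\le y-k$ and $\Psi\ge1/k-1/y$, we also get $\varphi'\le k/y\le1$.
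\end{proof}

\begin{proposition}\label{feasible}
$M_\lambda$ is a pooling linear revenue auction. If $z\ge b$ and $P(z)\le w\le b$, then
\[x_L=\lambda D(z),\qquad t_L=\lambda T(z),\qquad x_H=1-\lambda D(z).\]
\end{proposition}
\begin{proof}
We first check the assumptions of Lemma \ref{account}. The function $\tau$ is continuous, nonnegative, nondecreasing in $w$, and zero when $w\le a$ or $z=1$. Its slope in $z$ is at most one: below $s_0$ we have $\tau^0=0$ and $\varphi'\le1$, while above $s_0$ the slope of $\tau^0$ is at most one and $\varphi'\le0$. Next, $\tau(y,y)=0$ for $y\le k$. For $y\ge k$ let
\[J(y)=2y-k-2\tau(y,y).\]
On $[k,b]$ this equals $2\min\{y,s_0\}-k-2\varphi(y)$, which is positive by Lemma \ref{philemma}. On $[b,1]$ it equals $2\sigma(y)-k>0$.

It remains to verify the supply constraint. For the added term $\psi\varphi$, the difference $I-O$ equals $-\psi\,\Phi(k)=-N$ on $[p,k]$. It equals $\Psi\varphi-\Phi=-N$ on $[k,b]$. Elsewhere both $I$ and $O$ vanish. Therefore
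\begin{equation}\label{balance}
E+I_\tau-O_\tau=0\ \text{ on }[a,b].
\end{equation}
The same expression equals $E\le0$ on $[k/2,a]$ and $N\le0$ on $[b,1]$. By \eqref{edge}, $x_H(w,1)\le1$ for $w\ge k/2$, with equality on $[a,b]$. Against a bid $w<k/2$, a bidder's transfers are pointwise no larger than against $k/2$, so \eqref{alloc} gives $x_H(w,1)\le1$ in this case too.

If $w\le a$ or $z\le k$, then $x_L=0$ and $x_H(w,z)\le x_H(w,1)\le1$. Otherwise we use \eqref{diag}. Its bracket is zero for $z\ge b$ by Lemma \ref{N}. For $z\in[k,b]$ it equals $2O_\tau(z)-E(z)+\ln z$ by \eqref{balance}. Since $\tau$ does not depend on $w$ for $w\ge k$, the derivative of this expression is $J(z)/z^2>0$. The bracket is therefore nonpositive on $[k,b]$. Thus $M_\lambda\in\mathcal M$.

Finally, let $z\ge b$ and $P(z)\le w\le b$. As $P$ is decreasing, $\tau(y,u)=T(u)$ for all $y\in[w,z]$ and $u\ge z$. So \eqref{diag} is an equality and $x_L+x_H=1$. Formula \eqref{alloc} gives $x_L=\lambda D(z)$, which is positive for $z<1$.
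\end{proof}

\medskip
\textbf{Step 3. Nature's weights.} We define a weight $K$ on $[a,1]$. Set $K=1$ on $[p,b]$. For $z\in[b,1)$, let $C(z)$ be the $\nu$-average of $K$ over $[\sigma(z),z]$, and let $C(1)=K(1)$. On $[b,1]$, let $K$ solve
\begin{equation}\label{K}
z^2\left(\frac1{P(z)}-\frac1z\right)K'(z)=-2K(z)+\theta(z)\,[C(z)-K(z)],\qquad K(b)=1,
\end{equation}
where $\theta(z)=z^2(1/P)'(z)$. This is a linear equation with bounded continuous coefficients, and $C(z)$ is an average of values of $K$ at points up to $z$. Successive approximation therefore gives a unique $C^1$ solution. Complete the definition on $[a,p]$ by
\[K(P(z))=C(z).\]

\begin{lemma}\label{Kmono}
$K$ is positive, strictly increasing on $[a,p]$, and strictly decreasing on $[b,1]$.
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

For $z\in[b,1]$,
\[\int_{P(z)}^bK\,d\nu-\int_b^zK\,d\nu=K(z)\left(\frac1{P(z)}-\frac1z\right).\]
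Indeed, the two sides agree at $b$, and by \eqref{K} both have derivative $(\theta C-K)/z^2$. The right side is positive. Hence there is a unique $\Gamma(z)\in(P(z),b]$ with
\begin{equation}\label{Gamma}
\int_{\Gamma(z)}^bK\,d\nu=\int_b^zK\,d\nu,\qquad\text{and then}\qquad\int_{P(z)}^{\Gamma(z)}K\,d\nu=K(z)\left(\frac1{P(z)}-\frac1z\right).
\end{equation}
The function $\Gamma$ is continuous and strictly decreasing, with $\Gamma(b)=b$. Let $Z=\Gamma^{-1}$ on $[\Gamma(1),b]$, and let $Z=1$ on $[a,\Gamma(1)]$.

\medskip
\textbf{Step 4. The worst-case distribution.} Consider the sets in Figure \ref{fig},
\[\Omega=\{a<w<b,\ w<z<Z(w)\},\qquad B=\{a<w<p,\ \beta(w)<z<r(\beta(w))\}.\]
Since $P<\Gamma$, we have $B\subset\Omega$. We define two measures on $\{v_1=w\le z=v_2\}$ and add their mirror images.
\begin{itemize}
\item $G$ puts mass $K(w)\,d\nu(w)$ at $(w,Z(w))$, for $w\in[a,b]$.
\item $\tilde F$ puts mass $K(w)\,d\nu(w)/Z(w)$ at the same points. It also has a density with respect to $\nu\otimes\nu$, equal to $K(z)$ on $B$ and to $K(w)$ on $\Omega\setminus B$.
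\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=5.5]
\fill[gray!20] (.15,.15)--(.72,.72) to[out=140,in=-55] (.45,1)--(.15,1)--cycle;
\fill[gray!60] (.15,1) to[out=-85,in=125] (.29,.56)--(.29,.72) to[out=130,in=-72] (.15,1);
\draw[->] (0,0)--(1.08,0) node[below]{$w$};
\draw[->] (0,0)--(0,1.08) node[left]{$z$};
\draw[dashed] (0,0)--(1,1)--(0,1);
\draw[dotted] (0,.72)--(.72,.72)--(.72,0);
\draw[dotted] (0,.56)--(.29,.56)--(.29,0);
\draw[dotted] (.15,.15)--(.15,0);
\draw[very thick] (.72,.72) to[out=140,in=-55] (.45,1)--(.15,1);
\node[below] at (.15,0){$a$}; \node[below] at (.29,0){$p$};
\node[below] at (.72,0){$b$}; \node[below] at (1,0){$1$};
\node[left] at (0,.56){$s_0$}; \node[left] at (0,.72){$b$};
\node[left] at (0,1){$1$};
\node at (.42,.6){$\Omega$}; \node at (.255,.68){\scriptsize $B$};
\node at (.67,.89){$Z(w)$};
\end{tikzpicture}
\caption{One half of the support of the worst-case distribution (schematic). The measure $G$, the shadow price of the object, lies on the thick curve.}\label{fig}
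\end{figure}

Let $\eta$ be $\nu$ on $(a,1)$ plus a unit atom at $1$. Extend $\rho$ by $\rho(y)=p$ for $y<s_0$.

\begin{proposition}\label{tight}
The pair $(\tilde F,G)$ satisfies \eqref{offer}. An offer $Q$ with $G_y(Q)=0$ is tight. Any other offer, at price $s$, is tight if and only if one of the following holds:
\begin{enumerate}
\item $a<y<p$, $s\ge y$ and $s\notin(\beta(y),r(\beta(y)))$;
\item $p<y<b$ and $s\ge\rho(y)$;
\item $b<y<1$ and $\rho(y)\le s\le P(y)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We ignore the null set $y\in\{p,b\}$. All densities are with respect to $\nu$, and we use $\nu([s,u])=1/s-1/u$. For $y<1$, the measure $G_y$ is an atom of size $K(y)$ at the top of the support of $\tilde F_y$. This point is $Z(y)$ if $y<b$. If $y>b$ it is $\Gamma(y)$, and the size follows from the first equation in \eqref{Gamma}. An offer that misses the atom has zero mass under both measures. For any other offer we must compare $\tilde F_y(Q)$ with $K(y)/s$.

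\textbf{Case 1: $a<y<p$.} The measure $\tilde F_y$ has an atom $K(y)/Z(y)$ at $Z(y)$. Its density on $(y,Z(y))$ is $K(y)$, except on the window $(\beta(y),r(\beta(y)))$. On the window the density is the function $K$, whose average there is $C(r(\beta(y)))=K(y)$. So equality holds for $s\ge y$ outside the window. On the window, $K$ is nonincreasing, and it is strictly decreasing near the upper end. Its average over a proper upper part is thus below $K(y)$, so the inequality is strict for $s$ inside. Below $y$ the density is less than $K(y)$, so the inequality is strict there too.

\textbf{Case 2: $p<y<b$.} Here $K(y)=1$ and the atom is $1/Z(y)$. The density equals one on $(\rho(y),Z(y))$ and is less than one below $\rho(y)$. The claim follows.

\textbf{Case 3: $b<y<1$.} The atom at $\Gamma(y)$ has size $K(y)/y$. On $(P(y),\Gamma(y))$ the density is the function $K$. By \eqref{Gamma}, $\tilde F_y([P(y),1])=K(y)/P(y)$, so equality holds at $s=P(y)$. Above $P(y)$ the density is at least $K(P(y))=C(y)>K(y)$, so the inequality is strict for $s>P(y)$. On $(\rho(y),P(y))$ the density is $K(y)$, so equality persists. Below $\rho(y)$ it is less than $K(\rho(y))=C(r(y))\le K(y)$, and the inequality is strict again.

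\textbf{Case 4: $y=1$.} Here $\tilde F_1=G_1$, and an offer with positive mass has $s<1$. The inequality is strict.
\end{proof}

We now check that $M_\lambda$ meets the equality conditions of Lemma \ref{dual}. Condition (i) holds by construction. Condition (iii) follows from Proposition \ref{feasible}, since $w\ge P(Z(w))$ on $[a,b]$.

For condition (ii), note that the prices offered to a bidder are the points at which his transfer increases. Let $y$ be the rival's bid.
\begin{itemize}
\item If $a<y<p$, the transfer is zero below $y$. It is constant on the window, where $\tau(y,z)=z-\beta(y)$.
\item If $p<y<b$, the transfer is zero below $\rho(y)$.
\item If $b<y<1$, then below $y$ the transfer increases only on $[\rho(y),P(y)]$. Offers at prices of at least $y$ have zero $G_y$-mass.
\item If $y=1$, the transfer is zero below $1$, and $G_1(\{1\})=0$.
\end{itemize}
By Proposition \ref{tight}, all these offers are tight.

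Let $F_\lambda$ be $\tilde F$ normalized to a probability, and let $m(\lambda)$ be the mean of either coordinate. We have shown that $M_\lambda$ maximizes revenue under $F_\lambda$. The revenue of $M_\lambda$ is at least $\lambda(v_1+v_2-k)$ everywhere. Equality holds on the support of $F_\lambda$, since $2a\ge k$. Hence
\begin{equation}\label{saddle}
R(M,F_\lambda)\le\lambda\,(2m(\lambda)-k)\le R(M_\lambda,F)\qquad\text{for all }M\in\mathcal M,\ F\in\Delta(m(\lambda)).
\end{equation}

\medskip
\textbf{Step 5. Matching the mean.} Let $c(\lambda)$ be the least $c$ such that some $M\in\mathcal M$ has $t_1+t_2\ge\lambda(v_1+v_2)-c$ everywhere. Integrating such an inequality against $F_\lambda$ and using \eqref{saddle} shows that $c(\lambda)=\lambda k$. So $k$, and with it $a$, is uniquely determined by $\lambda$. Since $\mathcal M$ is convex, $c$ is convex and therefore continuous on $(0,1)$. Thus $k$ and $a$ are continuous in $\lambda$.

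By Lemma \ref{ode} in the Appendix, $r$ and $\rho$ are unique, extend slightly below $s_0$, and vary continuously with $\lambda$. The cutoff $b$ is the zero of the strictly increasing function $f(z)/z$, so it is unique and continuous too. Gronwall's inequality applied to \eqref{K} then gives continuity of $K$, and hence of $\Gamma$. By bounded convergence, $m(\lambda)$ is continuous.

Posting the price $m(\lambda)/2$ to one bidder earns at least $m(\lambda)^2/4$ under $F_\lambda$. By \eqref{saddle}, $m(\lambda)\le8\lambda$, so $m(\lambda)\to0$ as $\lambda\to0$. Next, $f(1)>0$ gives $2-h<k<a(1-\ln a)$. As $\lambda\to1$ this forces $a\to1$, and $m(\lambda)\ge a$. So every $m\in(0,1)$ equals $m(\lambda)$ for some $\lambda$. Taking $M^*=M_\lambda$ and $F^*=F_\lambda$ proves Theorem \ref{main}. \qed

\section{Parametric solutions}\label{param}
Write $k(\lambda)$ for the value of $k$ determined by \eqref{delay1}--\eqref{boundary}. At any mean $m$, the auction $M_\lambda$ guarantees $\lambda(2m-k(\lambda))$. So the value can be found without constructing Nature's strategy.

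\begin{corollary}
$R^*(m)=\max_{\lambda\in(0,1)}\lambda\,(2m-k(\lambda))$.
\end{corollary}

A simpler strategy of Nature gives a closed-form upper bound. For $A>1$, let $G$ be $\nu$ on each of the edges $[1/A,1)\times\{1\}$ and $\{1\}\times[1/A,1)$. Let $F$ be $G$ plus $\nu\otimes\nu$ on $[1/A,1)^2$. This pair satisfies \eqref{offer}, with total masses $2(A-1)$ and $A^2-1$. Hence
\[R^*(m)\le\frac2{A+1}\qquad\text{for }m=\frac{A\ln A+A-1}{A^2-1}.\]

For example, let $m=1/2$. The best deterministic mechanism guarantees $2(1-\sqrt{1/2})^2\approx0.172$ \citep{suzdaltsev}. The best second-price auction with a random reserve guarantees a little more than $0.317$ \citep{che}. The optimum is strictly larger by Theorem \ref{unique} below, and it is less than $0.332$ by the bound above. At this mean, a random reserve captures most of the gain from randomization.

\section{The set of optimal mechanisms}\label{set}
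We do not claim that $M^*$ is the only solution. Its pooling part, however, is shared by all solutions.

\begin{theorem}\label{unique}
Let $m=m(\lambda)$. Every solution of \eqref{problem} has the same allocations and transfers as $M_\lambda$ at almost every profile with $b<z<1$ and $a<w<\Gamma(z)$.
\end{theorem}
\begin{proof}
Let $M=(x,t)$ be a solution. Then $R(M,F_\lambda)=R^*(m)$, so conditions (i)--(iii) of Lemma \ref{dual} hold. By (i) we may take the transfers to be envelope transfers.

The convex envelope of $t_1+t_2$ is at least $R^*(m)$ at the interior point $(m,m)$, because Nature may use any finitely supported distribution with this mean. A supporting plane gives an affine function $\ell(v)=\mu_1v_1+\mu_2v_2-c$ with $\ell\le t_1+t_2$ and $\ell(m,m)\ge R^*(m)$. Hence $t_1+t_2=\ell$ holds $F_\lambda$-a.e.

We work on the half where $v_1=w$ and $v_2=z$. All statements below hold $F_\lambda$-a.e. Since $t_2$ is nondecreasing in $z$,
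\begin{equation}\label{lip}
t_1(w,z)-\mu_2z\quad\text{is nonincreasing in }z.
\end{equation}
Condition (ii) and Proposition \ref{tight} have three consequences.

First, if $w<p$ and $z<\beta(w)$, then all prices offered to bidder 1 exceed $w$, so $t_1=0$.

Second, $t_2$ is constant in $z$ on $B$, so $t_1-\mu_2z$ is constant in $z$ there. At $z=\beta(w)$ the transfer $t_1$ cannot jump up, by \eqref{lip}. It cannot jump down, being nonnegative. Thus $t_1=\mu_2(z-\beta(w))$ on $B$.

Third, for $z\in(b,1)$ the transfer $t_1$ is constant in $w$ on $(P(z),\Gamma(z)]$. By monotonicity in $w$ and the formula on $B$, this constant is at least $\mu_2T(z)$. By \eqref{lip}, it is at most $\mu_2(z-\beta(w))$ for $w$ slightly above $P(z)$. Letting $w\downarrow P(z)$ shows that it equals $\mu_2T(z)$.

So $t_1=\mu_2\tau^0$ on the part of the support where $w<p$ or $z>b$. This includes the edge $z=1$, on which $x_1=0$ by (ii) and $x_2=1$ by (iii). For almost every $w\in(a,\min\{p,\Gamma(1)\})$, bidder 2 is offered no price below $w$. Using \eqref{alloc} and $O_{\tau^0}(w)=E(w)$, we get
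\[1=x_2(w,1)=\ell(w,1)+\int_w^1\big(\ell-\mu_2\tau^0\big)(w,z)\,d\nu(z)=\mu_1+\mu_2(h-1)+\frac{\mu_2k-c}w.\]
Hence $c=\mu_2k$ and $\mu_1+\mu_2(h-1)=1$. The other half of the support gives $c=\mu_1k$. Therefore $\mu_1=\mu_2=\lambda$ and $c=\lambda k$.

Both transfers thus agree with those of $M_\lambda$ on the region in the statement and on its upper boundary $z=Z(w)$. Bidder 1 is offered no price below $a$, so \eqref{alloc} determines $x_1$. Condition (iii) then determines $x_2(w,Z(w))$. The envelope formula recovers $x_2(w,z)$ for $z\in(b,Z(w))$ from this value and the transfers.
\end{proof}

\begin{corollary}
For every $m\in(0,1)$, every optimal mechanism gives the object to the strictly lower bidder with positive probability under $F^*$.
\end{corollary}

The proof also shows that two different values of $\lambda$ cannot give the same mean. So $m(\cdot)$ is an increasing bijection of $(0,1)$, and the optimal slope $\lambda$ rises with the mean.

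\section{Extensions}\label{ext}
\subsection{Inequality constraints and lower bounds}
The guarantee of $M^*$ uses only $\mathbb E(v_1+v_2)\ge2m$. So $(M^*,F^*)$ is a saddle point for every set of distributions that contains $F^*$ and satisfies this inequality. This covers a seller who knows only a common lower bound on the means, or only their average. It also covers a seller who additionally knows that both values are at least $\underline v$, provided that $\underline v\le a$.

\subsection{Implementation by deterministic mechanisms}
The randomization can be carried out before bidding, as \cite{dfk} observe for general two-bidder mechanisms. Draw $u$ uniformly from $(0,1)$. Let bidder 1 win if $x_1(v)>u$ and bidder 2 win if $x_2(v)>1-u$, and charge the winner his threshold bid. The two events are disjoint because $x_1+x_2\le1$. Each realization is a deterministic mechanism in $\mathcal M$, and their average is $M^*$. Truthful bidding is therefore dominant even for risk-averse bidders who observe the draw. Only Nature must choose without seeing it.

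\section{Conclusion}\label{concl}
We have found a maxmin optimal dominant-strategy auction and a worst-case distribution for two correlated bidders with a known common mean. Revenue is linear in the bids wherever it is positive, and every optimal mechanism sometimes sells to the lower bidder. Two cases remain open.
\begin{itemize}
\item \textbf{Unequal means.} The auction $M^*$ guarantees $R^*((m_1+m_2)/2)$ when the means are $m_1$ and $m_2$, but we do not claim that this is optimal. The natural analog of our construction has one pooling schedule for each bidder, and the two are coupled through Nature's weights.
\item \textbf{More bidders.} Inequality \eqref{diag} relies on there being a single lower bidder, whose transfer is monotone in his own bid. With several lower bidders, each transfer also depends on the other low bids, and this argument no longer applies.
\end{itemize}

\section*{Appendix: missing proofs}

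\begin{lemma}\label{ode}
Given $h$ and $a$, there is at most one regular solution of \eqref{delay1}--\eqref{delay2} on a given interval. A regular solution on $[s_0,1]$, including the trivial one with $s_0=1$, extends to a regular solution on $[s_1,1]$ for some $s_1<s_0$. On that interval, regular solutions exist for all nearby $(h,a)$ and depend continuously on them in the $C^1$ norm.
\end{lemma}
\begin{proof}
For regular solutions, \eqref{delay2} is equivalent to
\begin{equation}\label{rho}
\rho'(s)=-\left(\frac1s-\frac1{r(s)}\right)\frac{\rho(s)^2}{k-\rho(s)},\qquad\rho(1)=a.
\end{equation}
We solve \eqref{delay1} and \eqref{rho} in the direction of decreasing $s$. Because $r(s)\ge s$, the right sides at $s$ involve only values on $[s,1]$.

Consider extensions to $[s_0-\varepsilon,1]$ in which $r$ is nondecreasing and $1$-Lipschitz, while $\rho$ is nonincreasing, $L$-Lipschitz and at most $(p+k)/2$. If $s_0-\varepsilon>k$, the right side of \eqref{delay1} lies in $[0,1]$ for such pairs. So, for large $L$ and small $\varepsilon$, the integrated equations map this class into itself. For two pairs in the class,
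\[|\rho(r(s))-\tilde\rho(\tilde r(s))|\le\sup_{[s,1]}|\rho-\tilde\rho|+L\,|r(s)-\tilde r(s)|.\]
The right sides are therefore Lipschitz in the supremum norm on $[s,1]$, and the map is a contraction for small $\varepsilon$. The same estimate and Gronwall's inequality give uniqueness and continuous dependence. The strict inequalities that define regularity persist under small perturbations.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Let $S_1(a)=\int_a^1E\,d\nu$, which is the value $S(1)$. Since $E(a)=0$ and $k$ is strictly increasing in $a$, the function $S_1$ is strictly decreasing. Direct integration gives $S_1(e^{-h})=h-1+e^{-h}>0$. At $a=e^{1-h}$ we have $k=a$, so $E<0$ on $(a,1]$ and $S_1<0$. Let $a_0$ be the zero of $S_1$. For $a\ge a_0$,
\begin{equation}\label{f1}
f(1)=-E(1)>0,
\end{equation}
because otherwise the unimodal function $E$ would be positive on $(a,1)$.

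Let $\mathcal A$ be the set of $a\in[a_0,e^{1-h})$ for which some regular solution has $S(b)=0\le f(b)$. The trivial solution shows that $a_0\in\mathcal A$. Let $a^*=\sup\mathcal A$.

\emph{The supremum belongs to $\mathcal A$.} Take $a_n\in\mathcal A$ converging to $a^*$, with corresponding solutions. The functions $r_n$ are $1$-Lipschitz. The functions $\rho_n$ are equicontinuous by \eqref{delay2}, since $E$ is jointly continuous in $(a,y)$ and strictly increasing on $[a,k]$. Along a subsequence, the left endpoints and the solutions converge. The limit solves \eqref{delay1}--\eqref{delay2} and satisfies
\[a^*\le\rho\le k\le s_0,\qquad S(b)=0\le f(b).\]
If $s_0=1$, then $S_1(a^*)=0$, so $a^*=a_0\in\mathcal A$.

Suppose $s_0<1$. We still have $0<r'<1$, so $s_0<b$, and the computations of Lemma \ref{N} apply under these weak inequalities. The function $N$ is strictly increasing on $[s_0,b]$, and $N(b)=-f(b)/b\le0$. Hence $N<0$ on $[s_0,b)$. In particular $E(s_0)<E(p)$. As $E$ is maximal at $k$, this gives $s_0>k$. Moreover $\int_a^bN\,d\nu=0$, so $N$ is positive somewhere in $(p,s_0)$. Thus $E(p)$ is not the maximum of $E$, and $p<k$. The limit is therefore regular, and $a^*<k$ gives $a^*<e^{1-h}$. So $a^*\in\mathcal A$.

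\emph{At the supremum, $f(b)=0$.} Suppose instead that $f(b)>0$. Extend the solution to some $s_1$ slightly below $s_0$. At $r(s_1)<b$, both $f$ and $S$ are positive. By Lemma \ref{ode}, the same holds for $a$ slightly above $a^*$. For such $a$ we have $S(1)=S_1(a)<0$, so $S$ vanishes at some point of $(r(s_1),1)$. At that point $f>0$, since $f(z)/z$ is increasing by Lemma \ref{N}. Restricting the solution so that $b$ is this point shows that $a\in\mathcal A$, a contradiction.

So \eqref{boundary} holds at $a^*$. By \eqref{f1}, $b<1$. Hence $s_0<1$, which gives $a<p$ and $s_0<b$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Kmono}]
We first show that $\theta$ is nonnegative and nonincreasing. By \eqref{delay1} and \eqref{rho},
\[\theta(z)=T(z)\cdot\frac z{\sigma(z)}\cdot\frac1{k-P(z)}\cdot\frac z{z-P(z)}\cdot\frac{P(z)}{\rho(z)}.\]
All five factors are nonnegative. Since $\sigma'>1$, both $T$ and $z/\sigma=1+T/\sigma$ are decreasing. The third and fourth factors are decreasing because $P$ is. For the last factor, let
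\[\gamma(s)=-\frac{\rho'(s)}{\rho(s)}=\frac{r(s)-s}{s\,r(s)}\cdot\frac{\rho(s)}{k-\rho(s)}.\]
This function is nonnegative and nonincreasing. So the derivative of $\ln(P/\rho)$, which is $\gamma(z)-\gamma(\sigma(z))\,\sigma'(z)$, is nonpositive.

Now let $U=2K-\theta\,(C-K)$. By \eqref{K}, $-K'$ equals $U$ times a positive bounded function. The function $U$ is continuous, and $U(b)=2$. Suppose it has a first zero $z_1\le1$. Then $K$ is nonincreasing on $[s_0,z_1]$. On $[b,z_1]$, the average $C$ is therefore at least $K$. It is also nonincreasing, because both ends of $[\sigma(z),z]$ increase with $z$. For $z\in[b,z_1]$,
\begin{align*}
U(z_1)-U(z)={}&(2+\theta(z_1))\,[K(z_1)-K(z)]-\theta(z_1)\,[C(z_1)-C(z)]\\
&-[\theta(z_1)-\theta(z)]\,[C(z)-K(z)]\\
\ge{}&(2+\theta(z_1))\,[K(z_1)-K(z)].
\end{align*}
Since $U(z_1)=0$, this gives $0\le U(z)\le L\int_z^{z_1}U(u)\,du$ for a constant $L$. Gronwall's inequality yields $U=0$ on $[b,z_1]$, which contradicts $U(b)=2$.

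Hence $U>0$ on $[b,1]$, and $K$ is strictly decreasing there. It follows that $C$ is strictly decreasing and that $2K>\theta\,(C-K)\ge0$. Finally, $P$ is strictly decreasing, so $K=C\circ P^{-1}$ is positive and strictly increasing on $[a,p]$.
\end{proof}

\end{document}
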